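\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\newcommand{\ren}{\mathbb{R}^N}
\renewcommand{\O}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Optimal regularity with general data]{Optimal regularity for the fractional $p$-Laplacian parabolic problem with general data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem
$$
(P)\quad\left\{\begin{array}{rcll}
u_t+(-\Delta)^s_pu&=&f&\text{in }\O\times(0,T),\\
u&=&0&\text{in }(\ren\setminus\O)\times(0,T),\\
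u(\cdot,0)&=&u_0&\text{in }\O,
\end{array}\right.
$$
where $1<p<\infty$, $0<s<1$, $\O$ is any bounded open set, and $f,u_0$ are integrable and of arbitrary sign. Abdellaoui, Attar, Bentifour and Peral constructed a weak solution with fractional derivatives of every order below $s$.

We find the exact order of differentiability of this solution, across the boundary. For $q\ge1$ it belongs to $L^q(0,T;W^{\s,q}(\ren))$ whenever
$$
0<\s<\min\Big\{\frac{sp}{p-1},\ \frac{N(p-1)+sp}{q}-N\Big\}.
$$
The limiting order is attained in the Nikolskii scale and cannot be exceeded. If $sp>p-1$, the field $|Du|^{p-2}Du$ has $sp-p+1$ derivatives in $L^1$ in the same scale, which is again optimal. We also treat measure data and the stationary problem.
\end{abstract}
\maketitle

\section{Introduction.}

Let $\O\subset\ren$ be a bounded open set, $1<p<\infty$ and $0<s<1$. We are concerned with the regularity of solutions to
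\begin{equation}\label{P}
\left\{\begin{array}{rcll}
u_t+(-\Delta)^s_pu&=&f&\text{in }\O_T=\O\times(0,T),\\
u&=&0&\text{in }(\ren\setminus\O)\times(0,T),\\
u(\cdot,0)&=&u_0&\text{in }\O,
\end{array}\right.
\end{equation}
where
$$
(-\Delta)^s_pv(x)=\mathrm{P.V.}\int_{\ren}\frac{|v(x)-v(y)|^{p-2}(v(x)-v(y))}{|x-y|^{N+sp}}\,dy .
$$
The only assumption on the data is that $M=\|f\|_{L^1(\O_T)}+\|u_0\|_{L^1(\O)}$ is finite.

For the local $p$-Laplacian, solutions with such data were built by approximation in \cite{BG,Da}. In the stationary case, Mingione \cite{Mi} found that their gradient is fractionally differentiable. Avelin, Kuusi and Mingione \cite{AKM} then proved that $|\nabla u|^{p-2}\nabla u\in W^{\s,1}_{\rm loc}$ for all $\s<1$, if $p>2-\frac1N$. See \cite{BH} for parabolic equations with linear growth.

The nonlocal problem with $p=2$ was studied in \cite{LPPS}. Global estimates in smooth domains were derived from heat kernel bounds in \cite{AABL}; for $f\in L^1$ they require $s>\frac14$ and concern orders below $s+\frac{s}{N+2s}$. Interior gradient estimates for nonlinear equations with linear growth are in \cite{DKLN}.

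For $1<p<N$, Abdellaoui, Attar, Bentifour and Peral \cite[Theorem 3.1]{AABP} obtained a weak solution of \eqref{P} such that
\begin{equation}\label{old}
\int_0^T\!\!\iint_{\O\times\O}\frac{|u(x,t)-u(y,t)|^q}{|x-y|^{N+q\s}}\,dx\,dy\,dt<\infty
\quad\text{if }\ \s<s,\ \ q<\frac{N(p-1)+sp}{N+s}.
\end{equation}
Uniqueness of nonnegative entropy and renormalized solutions was proved afterwards in \cite{TZZ}. We know of no improvement of \eqref{old} when $p\ne2$.

More is known for the stationary equation, whose theory with measure data was developed in \cite{KMS,NOS}. Interior estimates of every order below $\min\{1,\frac{sp}{p-1}\}$, for data in Lebesgue spaces, are due to Diening and Nowak \cite{DN} if $p\ge2$ and to Sen and Sk \cite{SS} if $p<2$. For measure data, $p>2$ and $sp>p-1$, Li and Zhang \cite{LZ} recently proved that $u\in W^{1,p-1}_{\rm loc}$, together with a potential estimate for the gradient.

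Our purpose is to replace the range in \eqref{old} by the optimal one, for all $p$ and $s$, with no condition on $\partial\O$, and to reach the limiting order. For instance, when $p\ge2$ we prove that
$$
\int_0^T\!\!\int_{\ren}|u(x+h,t)-2u(x,t)+u(x-h,t)|^{p-1}dx\,dt\le C(N,s,p)\,M\,|h|^{sp}.
$$
For every $p>1$ with $sp>p-1$ we also obtain a global, parabolic, endpoint counterpart of the theorem of \cite{AKM}.

The proof uses no regularity theory for the homogeneous equation. As in the method of differences (see \cite{BL} for this operator), we work with the equation for $w=u(\cdot+h,\cdot)-u$. We test it with indicator functions of the sets where $w$ exceeds one of its local quantiles. The levels then follow the solution, and the parabolic term is still an exact derivative, a fact borrowed from parabolic symmetrization \cite{MR}. The resulting inequality controls an affine excess, up to errors that can be absorbed. Affine excesses were used for nonlocal equations in \cite{KNS,LZ}; ours is built with shifted powers in the manner of \cite{DE}.

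The plan is the following. Section \ref{s2} contains the notions of solution and three lemmas on the excess, which do not involve the equation. The main result, Theorem \ref{main}, is stated and proved in Section \ref{s3}. Section \ref{s4} shows that its exponents are optimal. The last section deals with measure data and with the stationary problem.

\section{Preliminaries and functional setting}\label{s2}

Unless otherwise stated, $C$ and $c$ are positive constants depending only on $N,s,p$, and $\simeq$ denotes comparability up to such constants. Functions on $\O$ are extended by zero, and $\|\cdot\|_q$ is the (quasi)norm of $L^q(\ren\times(0,T))$. The letter $\ell$ always denotes an affine function on $\ren$, and $T_k$ is the truncation at $\pm k$. We put $\delta_hv(x)=v(x+h)-v(x)$ and $J(\xi)=|\xi|^{p-2}\xi$ for scalars and vectors. We also put
$$
P=N(p-1)+sp,\quad \beta=sp-p+1,\quad q_0=\min\{1,p-1\},\quad q_1=\max\{1,p-1\}.
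$$
The space $W^{s,p}_0(\O)$ is the closure of $C_c^\infty(\O)$ in $W^{s,p}(\ren)$, and
$$
\langle(-\Delta)^s_pv,\phi\rangle=\frac12\iint J(\delta_zv)\,\delta_z\phi\,\frac{dx\,dz}{|z|^{N+sp}}.
$$

\begin{Definition}
Let $(f,u_0)\in L^1(\O_T)\times L^1(\O)$. A strong solution of \eqref{P} is a function $u\in W^{1,2}(0,T;L^2(\O))\cap L^p(0,T;W^{s,p}_0(\O))$ with $u(0)=u_0$ such that, for a.e. $t$,
$$
\int u_t\phi\,dx+\langle(-\Delta)^s_pu,\phi\rangle=\int f\phi\,dx\quad\text{for all }\phi\in W^{s,p}_0(\O)\cap L^\infty(\O).
$$
A weak solution is a function $u\in L^1(\O_T)$ such that, for all $\phi\in C_c^\infty(\O\times[0,T))$,
$$
-\iint_{\O_T}u\phi_t+\int_0^T\langle(-\Delta)^s_pu,\phi\rangle\,dt=\iint_{\O_T}f\phi+\int_\O u_0\,\phi(\cdot,0),
$$
with absolutely convergent integrals.
\end{Definition}

We call the data \emph{smooth} if $f\in C_c^\infty(\O_T)$ and $u_0\in C_c^\infty(\O)$. For smooth data, \cite[Theorem 3.6]{Br} gives a strong solution. It solves $u_t+\partial\cF(u)\ni f$ in $L^2(\O)$, where $\cF(v)=\frac1p\langle(-\Delta)^s_pv,v\rangle$ on $W^{s,p}_0(\O)\cap L^2(\O)$ and $\cF=+\infty$ elsewhere.

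If $u,\bar u$ are strong solutions, testing with $T_k(u-\bar u)/k$ and letting $k\to0$ gives
\begin{equation}\label{contr}
\sup_t\|u(t)-\bar u(t)\|_{L^1(\O)}\le\|u_0-\bar u_0\|_{L^1(\O)}+\|f-\bar f\|_1 .
\end{equation}
Hence the next definition does not depend on the approximation chosen.

\begin{Definition}
The solution obtained as limit of approximations (SOLA) is the limit in $C([0,T];L^1(\O))$ of strong solutions whose data converge to $(f,u_0)$ in $L^1(\O_T)\times L^1(\O)$.
\end{Definition}

Inequality \eqref{contr} also holds for the approximations used in \cite{AABP}, so this is the solution constructed there.

For $a,\tau\ge0$ let $g_a(\tau)=(a+\tau)^{p-2}\tau$, with $g_0(0)=0$. As a function of $a$, it is nondecreasing if $p\ge2$ and nonincreasing if $p\le2$. The following facts will often be used without mention.

\begin{Lemma}\label{alg}
\begin{enumerate}
\item[(a)] $|J(\xi)-J(\zeta)|\simeq g_{|\xi|}(|\xi-\zeta|)$.
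\item[(b)] $g_a(\tau)/\tau^{q_0}$ is nondecreasing and $g_a(\tau)/\tau^{q_1}$ is nonincreasing. In particular, $g_a(\tau+\tau')\le C(g_a(\tau)+g_a(\tau'))$.
\item[(c)] If $p\le2$ and $B$ is a ball of radius $r$, then $\fint_Bg_{|\ell(y)|}(\tau)\,dy\le Cg_{r|\nabla\ell|}(\tau)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (a) is the standard relation $|J(\xi)-J(\zeta)|\simeq(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|$. Part (b) holds because $\tau g_a'/g_a=1+(p-2)\tau/(a+\tau)\in[q_0,q_1]$. For (c), use $g_a(\tau)\simeq\min\{\tau^{p-1},a^{p-2}\tau\}$ and $\fint_B|\ell|^{p-2}\le C(r|\nabla\ell|)^{p-2}$, which holds since $-1<p-2\le0$.
\end{proof}

We shall need Whitney's inequality (see \cite{DL}):
$$
\inf_\ell\int_{B_1}|w-\ell|\le C(N)\sup_{|k|\le1}\int_{B_1}|\delta_k^2w|,\qquad w\in L^1_{\rm loc}(\ren).
$$
Apply the identity $\delta_kw(x)=\delta_hw(x)-\delta_{h-k}w(x+k)$ to both differences and average the two auxiliary vectors over $B_1$. This gives
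\begin{equation}\label{whit}
\inf_\ell\int_{B_1}|w-\ell|\le C(N)\int_{B_3}\int_{B_2}\int_{B_2}|\delta_h\delta_zw(x)|\,dz\,dh\,dx .
\end{equation}

\subsection{The excess}
For a measurable function $v:\ren\to\mathbb R$ define
$$
E(x,r)=\inf_\ell\fint_{B_r(x)}g_{r|\nabla\ell|}(|v-\ell|)\,dy,\qquad
\Phi(x,h,z)=|J(\delta_zv(x+h))-J(\delta_zv(x))| .
$$
For $v\in L^{p-1}(\ren\times(0,T))$ we compute these quantities at each time, omit $t$ from the notation, and set
\begin{gather*}
\cE(r)=\|E(\cdot,r)\|_1,\qquad A_0(r)=\fint_{B_r}\|\Phi(\cdot,z,z)\|_1\,dz,\\
A(r,\rho)=\fint_{B_r}\fint_{B_\rho}\|\Phi(\cdot,h,z)\|_1\,dz\,dh .
\end{gather*}
Thus $h\in B_r$ and $z\in B_\rho$ in $A(r,\rho)$. The infimum in $E$ may be restricted to rational $\ell$, so $E$ is measurable. Clearly
\begin{equation}\label{triv}
\cE(r)\le\|v\|_{p-1}^{p-1},\qquad \cE(r)\le C\cE(r')\quad\text{if }r\le r'\le2r .
\end{equation}
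For a list of vectors $H=(h_1,\dots,h_n)$ we write $\delta_Hv=(\delta_{h_1}v,\dots,\delta_{h_n}v)$. The standard basis is $e_1,\dots,e_N$.

\begin{Lemma}\label{one}
We have $A(r,r)+A_0(r)\le C\cE(4r)$. Moreover, if $|y|\le r$ and $1\le\lambda\le2$, then
\begin{equation}\label{vec}
\big\|J(\lambda^{-1}\delta_{\lambda H}v(\cdot+y))-J(\delta_Hv)\big\|_1\le C\cE(4r)
\end{equation}
provided that either $H=(re_1,\dots,re_N)$, or else $p\ge2$, $n\le2$ and $|h_i|\le r$.
\end{Lemma}
\begin{proof}
Fix $t$, $x_0$ and $\ell$. Let $\xi=\nabla\ell$ and $H\xi=(h_i\cdot\xi)_i$, where $|h_i|\le r$. For $x\in B_r(x_0)$, each of the two arguments of $J$ in \eqref{vec} differs from $H\xi$ by at most a finite sum of values of $|v-\ell|$. These are taken at fixed translates of $x$ lying in $B_{4r}(x_0)$. By Lemma \ref{alg}(a),(b), for every $p$,
$$
\int_{B_r(x_0)}\big|J(\lambda^{-1}\delta_{\lambda H}v(x+y))-J(\delta_Hv(x))\big|\,dx\le C\int_{B_{4r}(x_0)}g_{|H\xi|}(|v-\ell|).
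$$
In both cases of the statement, $g_{|H\xi|}\le Cg_{4r|\xi|}$. Minimizing in $\ell$ and integrating in $(x_0,t)$ gives \eqref{vec}.

For the first assertion take $H=(z)$, $\lambda=1$, and $y=h$ or $y=z$. Average before minimizing, and use $\fint_{B_r}g_{|z\cdot\xi|}\,dz\le Cg_{4r|\xi|}$. This bound follows from Lemma \ref{alg}(c) if $p\le2$ and from monotonicity if $p>2$.
\end{proof}

The next lemma is a nonlinear version of Marchaud's inequality. Put $\beta_+=\max\{\beta,0\}$ and $a_0=\min\{1,sp/q_1\}$. Since $s<1$, we have $\beta_+<a_0$.

\begin{Lemma}\label{two}
Let $\e>0$ and $\DD=\{2^j\e:j=0,1,\dots\}$. Suppose that $\cE(r)\le Xr^{sp}$ for all $r\ge\e$. Then for every $a\in(\beta_+,a_0)$,
$$
A(r,\rho)\le C_aX\rho^{sp}(r/\rho)^a\qquad\text{for all }r,\rho\in\DD .
$$
\end{Lemma}
\begin{proof}
The number $\frac12\delta_{2z}v(x)$ lies between $\delta_zv(x)$ and $\delta_zv(x+z)$. Therefore
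\begin{equation}\label{half}
|J(\delta_zv(x))-2^{1-p}J(\delta_{2z}v(x))|\le\Phi(x,z,z),
\end{equation}
and so $A(r,\rho)\le2^{1-p}A(r,2\rho)+2A_0(\rho)$. If $r=2^k\rho$ with $k\ge0$, iteration and Lemma \ref{one} give
$$
A(r,\rho)\le CX\rho^{sp}\sum_{j=0}^k2^{j\beta}\le C_aX\rho^{sp}2^{ka}.
$$
Now let $\rho=2^kr$ with $k\ge1$. It suffices to prove
\begin{equation}\label{far}
A(r,\rho)\le CX\rho^{sp}(k+1)2^{-ka_0}.
\end{equation}

\noindent\textbf{The case $p>2$, $\beta<0$.} Let $|h|\le r$ and $|z|\le\rho$. Iterate \eqref{half} indefinitely, using \eqref{vec} and $v\in L^{p-1}$. We get
$$
\|\delta_zv\|_{p-1}^{p-1}\le CX\rho^{sp}\sum_{j\ge0}2^{j\beta}\le CX\rho^{sp}.
$$
Likewise $\|\delta_hv\|_{p-1}^{p-1}\le CXr^{sp}$. By H\"older's inequality, $\|\Phi(\cdot,h,z)\|_1\le C\|\delta_zv\|_{p-1}^{p-2}\|\delta_hv\|_{p-1}$, and \eqref{far} follows.

\medskip\noindent\textbf{The case $p>2$, $\beta\ge0$.} Let $|h|\le r$, $|z|\le\rho$, $H=(h,2^{-k}z)$ and $W_j=2^{-j}\delta_{2^jH}v$. By \eqref{vec},
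$$
\|J(W_{j+1})-J(W_j)\|_1\le CXr^{sp}2^{j\beta},\qquad\|\delta_zJ(W_k)\|_1\le CXr^{sp}2^{k\beta}.
$$
Since $|\delta_zv|\le2^k|W_k|$ and $|\delta_z\delta_hv|\le|\delta_zW_0|$,
\begin{align*}
\Phi(x,h,z)&\le C2^{k(p-2)}g_{|W_k(x)|}(|\delta_zW_0(x)|)\\
&\le C2^{k(p-2)}\big(|J(W_0(x+z))-J(W_k(x))|+|J(W_0(x))-J(W_k(x))|\big).
\end{align*}
Thus $\|\Phi(\cdot,h,z)\|_1\le CXr^{sp}(k+1)2^{k(p-2+\beta)}=CX\rho^{sp}(k+1)2^{-k}$.

\medskip\noindent\textbf{The case $p\le2$.} We show that
\begin{equation}\label{march}
A(r,\rho)\le\tfrac12A(2r,\rho)+C\cE(2r)\qquad\text{whenever }r\le\rho .
\end{equation}
Iteration then gives $A(r,\rho)\le CX\sum_{j=0}^k2^{-j}(2^jr)^{sp}$, which implies \eqref{far}.

For $i=-1,0,1$ let $V_i=v(y+ih)-v(x+ih)$ and $F_i=J(V_i)$. Let $\Gamma(x,y,h)$ be the distance from $F_0$ to the interval with endpoints $F_{-1}$ and $F_1$. Then
$$
|F_1-F_0|+|F_0-F_{-1}|=|F_1-F_{-1}|+2\Gamma .
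$$
Hence $A(r,\rho)-\frac12A(2r,\rho)=\int_0^T\int_{\ren}\fint_{B_\rho(x)}\fint_{B_r}\Gamma\,dh\,dy\,dx\,dt$. We claim that for all $x_0,y_0$,
\begin{equation}\label{gam}
\fint_{B_r(x_0)}\fint_{B_r(y_0)}\fint_{B_r}\Gamma\,dh\,dy\,dx\le C\big(E(x_0,2r)+E(y_0,2r)\big).
\end{equation}
Integrating \eqref{gam} over $|x_0-y_0|<3\rho$ and in time yields \eqref{march}.

To prove the claim, take $\ell,\ell'$ with gradients $\xi,\xi'$. Put $B=B_{2r}(x_0)$, $B'=B_{2r}(y_0)$, $d=|v-\ell|$, $d'=|v-\ell'|$ and $\mu=\max\{|\xi|,|\xi'|\}$. As $p\le2$, it is enough to bound the left side of \eqref{gam} by $C\fint_Bg_{r\mu}(d)+C\fint_{B'}g_{r\mu}(d')$.

Suppose first that $|\xi-\xi'|\le\mu/2$, so that $|\xi|,|\xi'|\ge\mu/2$. The numbers $\tilde F_i=J(\ell'(y+ih)-\ell(x+ih))$ are monotone in $i$, whence $\Gamma\le\sum_i|F_i-\tilde F_i|$. The left side of \eqref{gam} is therefore at most
$$
C\fint_B\fint_{B'}\Big(g_{|\ell'(y)-\ell(x)|}(d(x))+g_{|\ell'(y)-\ell(x)|}(d'(y))\Big)dy\,dx .
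$$
Apply Lemma \ref{alg}(c) in $y$ to the first term and in $x$ to the second.

Suppose next that $|\xi-\xi'|>\mu/2$. Let $\tau_*$ be the largest of the six numbers $d(x+ih)$, $d'(y+ih)$. Both $V_1-V_0$ and $V_0-V_{-1}$ are within $4\tau_*$ of $(\xi'-\xi)\cdot h$. If $\Gamma>0$ they have opposite signs. In that case $|(\xi'-\xi)\cdot h|\le4\tau_*$ and $\Gamma\le C|V_1-V_0|^{p-1}\le C\tau_*^{p-1}$. Thus
$$
\Gamma\le C\sum_\tau\tau^{p-1}\one_{\{|(\xi'-\xi)\cdot h|\le4\tau\}},
$$
where $\tau$ runs over the six numbers. In each term, translate $x$ or $y$ so that $\tau$ no longer depends on $h$, and enlarge the corresponding ball to $B$ or $B'$. The average in $h$ is then at most $C\tau^{p-1}\min\{1,\tau/(r\mu)\}\le Cg_{r\mu}(\tau)$. This proves \eqref{gam}.
\end{proof}

The last lemma of this section is a converse to Lemma \ref{one} in which a small set of increments may be ignored. Let
$$
\Psi(x,h,z)=\min\{\Phi(x,h,z),\Phi(x,z,h)\}.
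$$

\begin{Lemma}\label{conv}
There is $\kappa_0=\kappa_0(N)>0$ with the following property. Let $v:\ren\to\mathbb R$ be measurable. Let $Z\subset B_r(x_1)\times B_r\times B_r$ be a measurable set such that $|\{z:(x,h,z)\in Z\}|\le\kappa_0r^N$ for all $x,h$. Then
$$
E(x_1,r/8)\le C\fint_{B_r(x_1)}\fint_{B_r}\fint_{B_r}\Psi\,\one_{Z^c}\,dz\,dh\,dx .
$$
\end{Lemma}
\begin{proof}
By scaling, assume that $x_1=0$ and $r=8$. Let $I$ be the integral of $\Psi$ over $B_8^3\setminus Z$. Given $\ell$, write $\xi=\nabla\ell$, $w=v-\ell$ and $g=g_{|\xi|}$. Let $D=|\delta_h\delta_zv(x)|=|\delta_h\delta_zw(x)|$.

\emph{Step 1.} Let $\tau>0$, $0<\gamma<1$ and $h,z\in B_8$. Suppose that
\begin{equation}\label{good}
|w|\le\tau\ \text{ at }x+h,\ x+z,\ x+h+z,\qquad|\xi\cdot h|,\,|\xi\cdot z|\ge\gamma|\xi|,
\end{equation}
and that $D\ge\gamma\tau$. Then $\Psi(x,h,z)\ge c_\gamma g(D)$.

Indeed, $|\delta_zv(x+h)-\xi\cdot z|\le2\tau\le2D/\gamma$. So $|\delta_zv(x+h)|+D$ is comparable to $|\xi|+D$, with constants depending on $\gamma$. Lemma \ref{alg}(a) gives $\Phi(x,h,z)\ge c_\gamma g(D)$. The same holds with $h$ and $z$ exchanged.

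Note that the last condition in \eqref{good} excludes a set of pairs $(h,z)\in B_8^2$ of measure at most $C(N)\gamma$.

\emph{Step 2.} Let $\alpha=|B_{1/6}|/10$ and $\rho\in\{1,2,4\}$. We claim that
\begin{equation}\label{prop}
|B_\rho\cap\{|w|>\tau\}|\le\alpha\quad\Longrightarrow\quad\int_{B_{2\rho}\cap\{|w|>6\tau\}}g(|w|)\le C_1I .
\end{equation}
Fix $x\in B_{2\rho}$ with $|w(x)|>6\tau$. For $h,z\in U=B_{1/6}(-2x/3)\subset B_8$, the three points in \eqref{good} belong to $B_\rho$. Hence the first condition in \eqref{good} fails on at most $3/10$ of $U\times U$. If $\gamma$ and $\kappa_0$ are small in terms of $N$, at least half of the pairs satisfy \eqref{good} and $(x,h,z)\notin Z$. For these pairs $D\ge|w(x)|-3\tau\ge|w(x)|/2\ge\tau$. Step 1 and integration in $x$ give \eqref{prop}.

\emph{Step 3.} Let $\tau_0$ be the infimum of those $\tau>0$ for which some $\ell$ satisfies $|B_1\cap\{|v-\ell|>\tau\}|\le\alpha$. For any such $\tau$ and $\ell$, \eqref{prop} gives
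$$
E(0,1)\le CI+Cg(\tau).
$$
If $\tau_0=0$, let $\tau\to0$. The gradients $\xi$ stay bounded, because two affine functions admissible for values $\tau\le1$ differ by at most $2$ on half of $B_1$. Thus $g(\tau)\to0$ and we are done.

If $\tau_0>0$, take $\tau=2\tau_0$ and a corresponding $\ell$. It remains to show that $g(\tau)\le CI$. Let $\alpha'=\alpha'(N)\in(0,\alpha/2]$ be a constant to be fixed below. We may assume that $C_1I\le\alpha'g(\tau)$. Three applications of \eqref{prop} and of Chebyshev's inequality show that
$$
Y=B_8\cap\{|w|>216\tau\}\quad\text{satisfies}\quad|Y|\le\alpha'.
$$
Let $\tilde w=T_{216\tau}(w)$. Since $\tau/4<\tau_0$, every affine $\ell'$ satisfies $|B_1\cap\{|w-\ell'|>\tau/4\}|>\alpha$, and so $\int_{B_1}|\tilde w-\ell'|\ge\alpha\tau/8$. Now use \eqref{whit} and the bound $|\delta_h\delta_z\tilde w|\le864\tau$. They give $c_1=c_1(N)>0$ such that $|\delta_h\delta_z\tilde w(x)|\ge c_1\tau$ on a subset of $B_3\times B_2\times B_2$ of measure at least $c_1$.

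Remove from this subset the triples in $Z$, those for which one of $x$, $x+h$, $x+z$, $x+h+z$ lies in $Y$, and those violating the last condition in \eqref{good}. The measure removed is at most $C(N)(\kappa_0+\alpha'+\gamma)$. Choose these constants so that it is at most $c_1/2$ and $216\gamma\le c_1$. On the remaining triples $D\ge c_1\tau$, and Step 1 applies with $216\tau$ in place of $\tau$. Hence $I\ge cg(\tau)$.
\end{proof}

\section{Existence of a weak solution with optimal regularity}\label{s3}

Put $\Lambda=N$ if $p\ge\frac{2N}{N+s}$, and $\Lambda=\frac{sp}{2-p}<N$ otherwise. For $q>0$ define
\begin{equation}\label{sq}
\s_q=\min\Big\{\frac{sp}{p-1},\ \frac{sp-\Lambda(q-p+1)}{q}\Big\}.
\end{equation}
The minimum is the first entry for $q\le p-1$ and the second for $q\ge p-1$. When $\Lambda=N$, the second entry equals $P/q-N$. Finally, let $D_ru=r^{-1}(\delta_{re_1}u,\dots,\delta_{re_N}u)$. We can now state our main theorem.

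\begin{Theorem}\label{main}
Let $1<p<\infty$, $0<s<1$, let $\O\subset\ren$ be bounded and open, and let $(f,u_0)\in L^1(\O_T)\times L^1(\O)$. Then the SOLA $u$ is a weak solution of \eqref{P}, and $T_k(u)\in L^p(0,T;W^{s,p}_0(\O))$ for all $k>0$. Moreover:
\begin{enumerate}
\item[(i)] For all $r>0$,
$$
\fint_{B_r}\|\delta_hJ(\delta_hu)\|_1\,dh\le C(N,s,p)\,M\,r^{sp}.
$$
\item[(ii)] If $\max\{1,p-1\}\le q<P/N$, then for all $h\in\ren$,
$$
\|\delta_h^2u\|_q^q\le C(N,s,p,q)\,M^{q-p+2}\,|h|^{P-Nq}.
$$
\item[(iii)] If $sp>p-1$, then $D_ru$ converges in measure to a vector field $Du$ as $r\to0$. The field $|Du|^{p-2}Du$ is integrable, and for all $h\in\ren$,
$$
\big\|\delta_h\big(|Du|^{p-2}Du\big)\big\|_1\le C(N,s,p)\,M\,|h|^{sp-p+1}.
$$
If in addition $p>\frac{2N+1}{N+s}$, then $Du$ is the weak gradient of $u$.
\item[(iv)] If $q>0$ and $0<\s<\min\{1,\s_q\}$, then
$$
\int_0^T\!\!\iint_{\ren\times\ren}\frac{|u(x,t)-u(y,t)|^q}{|x-y|^{N+q\s}}\,dx\,dy\,dt\le C(N,s,p,q,\s,\O,T,M).
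$$
If $q\ge1$ and $\s_q>0$, then $\sup_{h\neq0}|h|^{-\s_q}\|\delta_h^2u\|_q<\infty$, and $u\in L^q(0,T;W^{\s,q}(\ren))$ for all $0<\s<\s_q$.
\end{enumerate}
\end{Theorem}

Since $\s_q>s$ for every $q<\frac{P}{N+s}$, part (iv) strictly improves \eqref{old} for each such $q$. For $sp>p-1$ it gives $\nabla u\in L^q(\ren\times(0,T))$ whenever $1\le q<\frac{P}{N+1}$.

We first take smooth data and make the kernel integrable. Let $U\Subset\O$ be an open set containing the supports of $u_0$ and of all $f(\cdot,t)$. For $\e>0$ set
$$
K_\e(z)=\max\{|z|,\e\}^{-N-sp},\qquad\cL_\e v(x)=-\int_{\ren}J(\delta_zv(x))K_\e(z)\,dz .
$$
On $L^2(\O)$ define $\cF_{U,\e}(v)=\frac1{2p}\iint|\delta_zv|^pK_\e\,dx\,dz$ if $v=0$ outside $U$, and $+\infty$ otherwise. This functional is convex and lower semicontinuous. Let $v=v_{U,\e}\in W^{1,2}(0,T;L^2(\O))$ be the solution of $v_t+\partial\cF_{U,\e}(v)\ni f$, $v(0)=u_0$, given by \cite[Theorem 3.6]{Br}. Its energy is bounded, so $v\in L^\infty(0,T;L^p(U))$ and $\cL_\e v\in L^1(\ren\times(0,T))$. Bounded variations supported in $U$ show that
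\begin{equation}\label{app}
v_t+\cL_\e v=f\quad\text{a.e. in }U\times(0,T).
\end{equation}

The first lemma removes the boundary from the problem. It is a nonlocal form of Kato's inequality up to the boundary; compare \cite{BP}.

\begin{Lemma}\label{kato}
We have $\sup_t\|v(t)\|_{L^1}\le M$. Moreover $v_t+\cL_\e v=\tilde f$ a.e. in $\ren\times(0,T)$, where $\|\tilde f\|_1\le2M$.
\end{Lemma}
\begin{proof}
Multiply \eqref{app} by $\operatorname{sign}v$, which vanishes outside $U$. The product $J(v(x)-v(y))(\operatorname{sign}v(x)-\operatorname{sign}v(y))$ is nonnegative, and it equals $|v(x)|^{p-1}$ if $y\notin U$. Hence, for all $t$,
$$
\|v(t)\|_{L^1}+\int_0^t\int_{\ren\setminus U}\int_U|v(x)|^{p-1}K_\e(x-y)\,dx\,dy\,dt'\le M .
$$
The inner integral dominates $|\cL_\e v(y)|$. Take $\tilde f=f$ in $U$ and $\tilde f=\cL_\e v$ outside $U$.
\end{proof}

We now introduce the test functions. From here on, $\Phi$, $E$ and the related quantities refer to a finite Borel representative of $v$. Fix a probability density $\eta_1\in C_c^\infty(B_2)$ that is positive on $\overline{B_1}$. Given $R>0$, $x_0\in\ren$, $h\in\ren$ and $t$, let
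$$
\eta(x)=R^{-N}\eta_1\Big(\frac{x-x_0}{R}\Big),\qquad d\pi=\eta\,dx,\qquad w=\delta_hv(\cdot,t).
$$
Write $y\prec x$ if $w(y)<w(x)$, or if $w(y)=w(x)$ and $y\cdot e_1<x\cdot e_1$. For $x\in\ren$ and $0<\theta<1$ define
$$
m(x)=\pi(\{y:y\prec x\}),\qquad\phi_\theta=\one_{\{m>\theta\}} .
$$
These functions are jointly measurable in $(x,x_0,h,t)$, and
\begin{equation}\label{mono}
m(x)<m(y)\quad\Longrightarrow\quad w(x)\le w(y).
\end{equation}
Under $\pi$, the function $m$ is uniformly distributed on $[0,1]$. Indeed, $\int m^kd\pi$ is the probability that the first of $k+1$ independent samples is the largest for $\prec$. This equals $1/(k+1)$, because ties have probability zero.

\begin{Lemma}\label{rank}
For all $R$, $h$ and $\theta$,
\begin{multline*}
\int_0^T\!\!\int_{\ren}\Big(\iint\Phi(x,h,z)\,|\delta_z\phi_\theta(x)|\,K_\e(z)\,dz\,d\pi(x)\Big)dx_0\,dt\\
\le CM+C\int_{\ren}\|\Phi(\cdot,h,z)\|_1\min\{1,|z|/R\}K_\e(z)\,dz .
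\end{multline*}
\end{Lemma}
\begin{proof}
Fix $x_0$ and let $G(t)=\sup\{\int_Sw(\cdot,t)\,d\pi:\pi(S)=1-\theta\}$. Since $|G(t)-G(t')|\le\|w(t)-w(t')\|_{L^1(\pi)}$, the function $G$ is absolutely continuous. By \eqref{mono}, the supremum is attained at $S_t=\{m>\theta\}$. Thus $t'\mapsto G(t')-\int_{S_t}w(\cdot,t')\,d\pi$ has a minimum at $t'=t$. It follows that
$$
G'(t)=\int w_t\,\phi_\theta\,\eta\,dx\qquad\text{for a.e. }t .
$$
By Lemma \ref{kato}, for a.e. $t$ and every bounded measurable $\varphi$,
$$
\int w_t\varphi\,dx+\frac12\iint\delta_hJ(\delta_zv)\,\delta_z\varphi\,K_\e\,dz\,dx=\int\varphi\,\delta_h\tilde f\,dx .
$$
Choose $\varphi=\eta\phi_\theta$, so that $\delta_z\varphi=\eta\,\delta_z\phi_\theta+\phi_\theta(\cdot+z)\,\delta_z\eta$. The factor $\delta_hJ(\delta_zv)$ has the sign of $\delta_zw$. By \eqref{mono}, its product with $\delta_z\phi_\theta$ is $\Phi|\delta_z\phi_\theta|$. Therefore
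$$
G'(t)+\frac12\iint\Phi|\delta_z\phi_\theta|K_\e\,dz\,d\pi\le\int|\delta_h\tilde f|\,d\pi+\frac12\iint\Phi|\delta_z\eta|K_\e\,dz\,dx .
$$
Integrate in $t$ and $x_0$. To conclude, use $|G|\le\int|w|\,d\pi$, Lemma \ref{kato}, and the relations $\int\eta(x)\,dx_0=1$ and $\int|\delta_z\eta(x)|\,dx_0\le C\min\{1,|z|/R\}$.
\end{proof}

The next estimate is the core of the paper.

\begin{Lemma}\label{core}
$\cE(r)\le CMr^{sp}$ for all $r\ge\e$.
\end{Lemma}
\begin{proof}
Let $X=\sup_{r\ge\e}r^{-sp}\cE(r)$, which is finite by \eqref{triv}. Fix $\beta_+<b<a<a_0$, depending only on $s$ and $p$. Let $r\in\DD$ and $R=Lr$, where $L\ge4$ is a power of $2$. Let $0<\kappa<1$. Both $L$ and $\kappa$ will be chosen at the end.

Consider the levels
$$
\theta_i=\frac{(1+\kappa)^i}{1+(1+\kappa)^i},\quad -n\le i\le n,\qquad\text{for which}\quad\theta_{i+1}-\theta_i=\kappa\,\theta_i(1-\theta_{i+1}).
$$
For fixed $x_0,h,t$, put
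$$
S_i=\{\theta_i<m\le\theta_{i+1}\}\quad(-n\le i<n),\qquad Y_h=\{m\le\theta_{-n}\}\cup\{m>\theta_n\}.
$$
We have $|Y_h\cap B_R(x_0)|\le CR^N\pi(Y_h)\le CR^N(1+\kappa)^{-n}$. So we can fix $n\le C\kappa^{-1}\log L$ such that
\begin{equation}\label{small}
|Y_h\cap B_R(x_0)|\le\kappa_0r^N .
\end{equation}

Let $F=J(w)$, so that $|\delta_zF(x)|=\Phi(x,z,h)$. Let $o_i=\sup_{S_i}F-\inf_{S_i}F$. By \eqref{mono}, the intervals $[\inf_{S_i}F,\sup_{S_i}F]$ have disjoint interiors. The $i$-th one lies in $[F(x),F(y)]$ whenever $m(x)\le\theta_i$ and $m(y)>\theta_{i+1}$. Hence
$$
\sum_io_i\,\one_{\{m(x)\le\theta_i\}}\one_{\{m(y)>\theta_{i+1}\}}\le|F(x)-F(y)| .
$$
Integrating against $\pi\otimes\pi$, we find
\begin{equation}\label{gini}
\sum_i\pi(S_i)\,o_i=\kappa\sum_i\theta_i(1-\theta_{i+1})\,o_i\le\kappa\iint|F(x)-F(y)|\,d\pi\,d\pi .
\end{equation}

Suppose that $x+z\notin Y_h$. Then either $|\delta_z\phi_{\theta_i}(x)|=1$ for some $i$, or $x$ and $x+z$ belong to the same $S_i$. In the latter case $\Phi(x,z,h)\le o_i$. Consequently
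\begin{equation}\label{split}
\Psi(x,h,z)\one_{\{x+z\notin Y_h\}}\le\sum_{i=-n}^n\Phi(x,h,z)|\delta_z\phi_{\theta_i}(x)|+\sum_io_i\one_{S_i}(x).
\end{equation}
We average \eqref{split} over $h,z\in B_r$ and integrate with respect to $d\pi(x)\,dx_0\,dt$. Call the resulting inequality $I_0\le I_1+I_2$.

For $x_1\in B_{R/2}(x_0)$ we have $B_{2r}(x_1)\subset B_R(x_0)$. By \eqref{small}, Lemma \ref{conv} applies with $Z=\{(x,h,z):x+z\in Y_h\}$. Average its conclusion over $x_1\in B_{R/2}(x_0)$, and use $\eta\ge cR^{-N}$ on $B_R(x_0)$. This gives
$$
\cE(r/8)\le CI_0 .
$$

Since $r\ge\e$, we have $K_\e\ge r^{-N-sp}$ on $B_r$. Lemma \ref{rank}, a dyadic decomposition in $z$, and Lemma \ref{two} with the exponent $a\in(0,1)$ give
\begin{align*}
I_1&\le Cn\,r^{sp}\Big(M+\sum_{\rho\in\DD}\min\{1,\rho/R\}\,\rho^{-sp}A(r,\rho)\Big)\\
&\le Cn\,r^{sp}\Big(M+X\sum_{\rho\in\DD}\min\{1,\rho/R\}(r/\rho)^a\Big)\le Cn\,r^{sp}(M+XL^{-a}).
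\end{align*}

Finally, $\int\eta(x)\eta(y)\,dx_0\le CR^{-N}\one_{\{|x-y|<4R\}}$. By \eqref{gini} and Lemma \ref{two} with the exponent $b$,
$$
I_2\le C\kappa A(4R,r)\le C\kappa L^bXr^{sp}.
$$

Every $r'\ge\e$ satisfies $r'\le r/8<2r'$ for some $r\in\DD$. So \eqref{triv} and the three estimates yield
$$
X\le C\kappa^{-1}(\log L)(M+XL^{-a})+C\kappa L^bX,
$$
with $C$ independent of $L$ and $\kappa$. Take $\kappa=L^{-(a+b)/2}$. The coefficient of $X$ on the right is then at most $CL^{-(a-b)/2}\log L$, which is below $1/2$ for a large $L=L(N,s,p)$. Hence $X\le CM$.
\end{proof}

To obtain estimates in $L^q$ we use the oscillation
$$
\osc(v;x,r)=\inf_\ell\Big(\fint_{B_r(x)}|v-\ell|^{q_0}\Big)^{1/q_0}.
$$

\begin{Lemma}\label{osc}
If $q\ge q_1$ and $r\ge\e$, then $\|\osc(v;\cdot,r)\|_q^q\le C_qM^{q-p+2}r^{P-Nq}$.
\end{Lemma}
\begin{proof}
Fix $(x,t)$. Write $B=B_r(x)$, $o=\osc(v;x,r)$ and $\mu=M/|B|$. By Lemma \ref{kato}, $o\le\fint_B|v|\le\mu$. Given $\ell$, let $a=r|\nabla\ell|$ and $k=(\fint_B|v-\ell|^{q_0})^{1/q_0}\ge o$.

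The set where $|v-\ell|\ge2^{-1/q_0}k$ carries at least half of $\int_B|v-\ell|^{q_0}$. Hence Lemma \ref{alg}(b) gives $g_a(k)\le C\fint_Bg_a(|v-\ell|)$.

If $p\ge2$, then $g_a(k)\ge o^{p-1}$. If $p<2$, the equivalence of quasinorms on affine functions gives $a\le C(\mu+k)$. In that case $g_a(k)\ge cg_\mu(k)\ge cg_\mu(o)\ge c\mu^{p-2}o$. In both cases $o^{q_1}\le C\mu^{q_1-p+1}E(x,r)$, and so $o^q\le C\mu^{q-p+1}E(x,r)$. Integrate and apply Lemma \ref{core}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
\emph{Passage to the limit.} We use two classical facts. A monotone sequence of convex lower semicontinuous functionals on a Hilbert space converges in the sense of Mosco to the lower semicontinuous envelope of its pointwise limit; if this envelope is proper, the resolvents of the subdifferentials converge \cite[Theorems 3.20 and 3.26]{At}. Convergence of resolvents implies uniform convergence of the solutions of the evolution equations with fixed admissible data \cite[Theorem 3.16]{Br}.

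As $\e\downarrow0$, the functionals $\cF_{U,\e}$ increase to the restriction $\cF_U$ of $\cF$ to functions vanishing outside $U$. Indeed, such functions belong to $W^{s,p}_0(\O)$ when their energy is finite, by mollification. As $U\uparrow\O$, the $\cF_U$ decrease, and the envelope of their limit is $\cF$, because $C_c^\infty(\O)$ is dense in $W^{s,p}_0(\O)\cap L^2(\O)$. Thus, for smooth data, $v_{U,\e}$ tends to the strong solution in $C([0,T];L^2(\O))$ when first $\e\downarrow0$ and then $U\uparrow\O$.

Approximate the given data by smooth data of total norm at most $M$. By a diagonal argument, the SOLA $u$ is a limit in $C([0,T];L^1(\O))$ and a.e. of functions $v_{U,\e}$ with $\e\to0$. The quantity $\osc(\cdot;x,r)$ is continuous on $L^1$. By Lemmas \ref{one}, \ref{core}, \ref{osc} and Fatou's lemma, $u$ satisfies (i) and, for all $r>0$,
\begin{align}
\|\osc(u;\cdot,r)\|_q^q&\le C_qM^{q-p+2}r^{P-Nq}&&(q\ge q_1),\label{o}\\
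\|J(D_{\lambda r}u(\cdot+y))-J(D_ru)\|_1&\le CMr^\beta&&(|y|\le r,\ 1\le\lambda\le2).\label{d}
\end{align}
Taking $r$ large in (i) shows that $u\in L^{p-1}(\O_T)$.

\medskip\emph{Proof of (ii).} We telescope local approximations as in \cite{DS}. Fix $t$, and let $\ell_{x,r}$ attain the infimum in $\osc(u;x,r)$. If $B_r(x)\subset B_{r'}(x')$ and $r'\le4r$, the equivalence of quasinorms on affine functions gives
$$
\sup_{B_r(x)}|\ell_{x,r}-\ell_{x',r'}|\le C\osc(u;x',r').
$$
It also gives $|\ell_{x,r}(x)-u(x)|\le C\fint_{B_r(x)}|u-u(x)|$, which tends to zero at Lebesgue points. Let $r=|h|$. Since $\delta_h^2\ell_{x,4r}=0$, for a.e. $x$ we obtain
$$
|\delta_h^2u(x)|\le C\osc(u;x,4r)+C\sum_{i=0}^2\sum_{j\ge0}\osc(u;x+ih,2^{-j}r).
$$
Now apply Minkowski's inequality and \eqref{o}. The series converges because $P>Nq$.

\medskip\emph{Proof of (iv).} In this part the constants may also depend on $\O,T,M$ and the exponents. Assume first that $q\ge p-1$ and $\s_q>0$. If $q\ge1$, then necessarily $\Lambda=N$ and $q\s_q=P-Nq$. So (ii) reads $\|\delta_h^2u\|_q\le C|h|^{\s_q}$, and a large $h$ gives $\|u\|_q\le C$. If $q<1$, the last bound follows from $\|u\|_1\le MT$.

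For $0<\vartheta<1$ let $Q_h=\{|\delta_h^2u|>\vartheta|\delta_hu|\}$. On $Q_h$ we have both $|\delta_hu|\le C_\vartheta|\delta_h^2u|$ and $|\delta_hu|^{p-1}\le C_\vartheta|\delta_hJ(\delta_hu)|$. We claim that
\begin{equation}\label{deg}
\fint_{B_r}\|\one_{Q_h}\delta_hu\|_q^q\,dh\le C_\vartheta r^{q\s_q}.
\end{equation}
For $q\ge1$ this follows from (ii). If $p-1\le q<1$, write $q=(1-\lambda)(p-1)+\lambda$ with $0\le\lambda<1$. Here $\s_1=sp-\Lambda(2-p)\ge0$. We have $\|\delta_h^2u\|_1\le C|h|^{\s_1}$, by (ii) if $\s_1>0$ and trivially otherwise. By H\"older's inequality and (i), the left side of \eqref{deg} is at most $C_\vartheta r^{(1-\lambda)sp+\lambda\s_1}=C_\vartheta r^{q\s_q}$.

Outside $Q_h$ we have $|\delta_{2h}u|=|2\delta_hu+\delta_h^2u|\ge(2-\vartheta)|\delta_hu|$. So the bounded function $\omega_q(r)=\fint_{B_r}\|\delta_hu\|_q^q\,dh$ satisfies
$$
\omega_q(r)\le(2-\vartheta)^{-q}\omega_q(2r)+C_\vartheta\min\{1,r^{q\s_q}\}.
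$$
Given $\s'<1$ with $0<\s'\le\s_q$, choose $\vartheta$ with $2-\vartheta>2^{\s'}$ and iterate. We get
\begin{equation}\label{first}
\omega_q(r)\le C\min\{1,r^{q\s'}\}.
\end{equation}

For $q<p-1$ we have $\s_q=\s_{p-1}$. Both \eqref{first} and, if $q\ge1$, the bound $\|\delta_h^2u\|_q\le C|h|^{\s_q}$ follow from the case $q=p-1$ by H\"older's inequality. Indeed, the differences vanish outside a set of measure $3|\O|T$.

Summing \eqref{first} over dyadic $r$, with $\s'>\s$, proves the first assertion of (iv). For $q\ge1$ and $0<\s<\s_q$, the integral $\int\|\delta_h^2u\|_q^q|h|^{-N-q\s}dh$ is finite. Since $\s_q<2$, this means that $u\in L^q(0,T;B^\s_{q,q}(\ren))$. For noninteger $\s$ one has $B^\s_{q,q}=W^{\s,q}$ (see \cite{Tr}), and the order $\s=1$ follows from any larger one.

\medskip\emph{Proof of (iii).} Since $\beta>0$, \eqref{d} shows that $J(D_ru)$ is Cauchy in $L^1$ as $r\to0$. The map $J$ is a homeomorphism of $\ren$. So the limit can be written as $J(Du)$, and $D_ru\to Du$ in measure. Summing \eqref{d} gives $\|J(D_ru)-J(Du)\|_1\le CMr^\beta$. Combining this with \eqref{d} for $r=|h|$, $y=h$, $\lambda=1$ yields the estimate. If also $p>\frac{2N+1}{N+s}$, then $\s_1>1$. By (iv), $u\in L^1(0,T;W^{1,1}(\ren))$, and hence $Du=\nabla u$.

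\medskip\emph{The equation.} Let $u_n\to u$ be strong solutions with smooth data of total norm at most $M$. Testing with $T_k(u_n)$ bounds $T_k(u_n)$ in $L^p(0,T;W^{s,p}_0(\O))$, so $T_k(u)$ belongs to this space.

By the proof of (iv), $u_n$ is bounded in $L^q(\O_T)$ for some $q>p-1$. Thus $u_n\to u$ in $L^{p-1}(\O_T)$, and the part $|z|>\rho$ of $\int_0^T\langle(-\Delta)^s_pu_n,\phi\rangle\,dt$ converges for each $\rho>0$. By (iv) with $q=p-1$ and $\s=s$, the part $|z|\le\rho$ is at most
$$
\|\nabla\phi\|_\infty\,\rho^{1-s}\int\|\delta_zu_n\|_{p-1}^{p-1}\frac{dz}{|z|^{N+s(p-1)}}\le C\|\nabla\phi\|_\infty\,\rho^{1-s}.
$$
The same bound holds for $u$. Letting $n\to\infty$ and then $\rho\to0$ shows that $u$ is a weak solution.
\end{proof}

\section{The exponents cannot be improved}\label{s4}

\begin{Theorem}\label{sharp}
Let $\O$ be any nonempty bounded open set.
\begin{enumerate}
\item[(a)] Let $q>0$ and $\s>\max\{\s_q,0\}$. There is $f\in L^1(\O_T)$ such that the SOLA with $u_0=0$ satisfies
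\begin{equation}\label{div}
\int_{\ren}\|\delta_h^ju\|_q^q\,\frac{dh}{|h|^{N+q\s}}=\infty,\qquad j=1,2 .
\end{equation}
Moreover, none of the powers of $r$ or $|h|$ in Theorem \ref{main}(i)--(iii) can be increased.
\item[(b)] If $q_1\le q<P/N$, then the integral in \eqref{div} with $j=2$ and $\s=\s_q$ is unbounded over smooth data with $M=1$.
\end{enumerate}
\end{Theorem}
\begin{proof}
(a) Let $\varphi(x)=(1-|x|^2)_+$. On each line parallel to $h$, the function $\delta_h\varphi$ is continuous, is bounded by $2|h|$, and consists of at most five polynomial pieces of degree at most two. So $J(\delta_h\varphi)$ has variation at most $C|h|^{p-1}$ on that line. It follows that $\int|\delta_hJ(\delta_h\varphi)|\,dx\le C|h|^p$ for $|h|\le1$.

For small $r$, take $n$ disjoint balls $B_{8r}(x_i)\subset\O$ and let $\psi=\sum_i\varphi((\cdot-x_i)/r)$. Then
$$
\int|\delta_hJ(\delta_h\psi)|\,dx\le Cnr^N\min\{1,|h|/r\}^p .
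$$
Indeed, the bumps do not interact if $|h|\le r$, and the bound is trivial otherwise. Move $\delta_z$ off the test function in $\langle(-\Delta)^s_p\psi,\phi\rangle$. We see that, on bounded test functions, $(-\Delta)^s_p\psi$ is represented by a function of $L^1$ norm at most $Cnr^{N-sp}$.

Let $\zeta\in C_c^\infty(0,T)$ be nonnegative and nonzero, and let $\lambda>0$ and $0<\tau\le1$. Then $u=\lambda\zeta(t/\tau)\psi(x)$ is a strong solution with $u_0=0$ and
$$
\|f\|_1\le Cnr^N\Big(\lambda\int|\zeta'|+\tau\lambda^{p-1}r^{-sp}\int\zeta^{p-1}\Big).
$$
If $2r<|h|<3r$ and $x\in B_r(x_i)$, then $\psi$ vanishes near $x+h$ and $x+2h$. For these $h$,
\begin{equation}\label{low}
\|\delta_h^ju\|_q^q\ge c(\zeta,q)\,\tau\lambda^qnr^N,\qquad j=1,2.
\end{equation}
Consider the two choices
\begin{align*}
\text{(I)}\quad&n\approx r^{-N},&&\lambda=r^{sp/(p-1)},&&\tau=1;\\
\text{(II)}\quad&n\approx r^{\Lambda-N},&&\lambda=r^{-\Lambda},&&\tau=r^{sp-\Lambda(2-p)},
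\end{align*}
where $\approx$ allows constants depending on $\O$. In both, $\|f\|_1$ stays bounded as $r\to0$. The right side of \eqref{low} has order $r^{qsp/(p-1)}$ in (I) and $r^{sp-\Lambda(q-p+1)}$ in (II). These correspond to the two entries of \eqref{sq}, so the power in (ii) is optimal. In (I) we have in the same way $\|\delta_hJ(\delta_hu)\|_1\ge cr^{sp}$ and $\|\delta_hJ(\nabla u)\|_1\ge cr^\beta$, with $c$ independent of $r$. So the powers in (i) and (iii) are optimal too.

For one of the two choices, the integrals in \eqref{div} tend to infinity as $r\to0$. Place one such solution in each of a sequence of disjoint time intervals. In the $k$-th interval, first take $\zeta$ so small that $\|f\|_1\le2^{-k}$ for all small $r$. Then take $r$ so small that both integrals exceed $1$. The partial sums are strong solutions, so by \eqref{contr} the full sum is a SOLA. It satisfies \eqref{div}.

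\medskip
(b) Here $P>N$, and the constants may depend on $\O,T,q$. Assume that $0\in\O$. Take $f=0$ and a nonnegative $u_0\in C_c^\infty(B_\rho)$ with integral $1$. Let $\rho<r<r_0$, where $r_0$ is small and fixed. Let $\chi\in C_c^\infty(B_{2r})$ be a standard cutoff equal to $1$ on $B_r$.

The exponent $q_*=P/(N+s)$ satisfies $\s_{q_*}=s$ and $1-(p-1)/q_*=s/P$. Test the equation with $\chi$. By H\"older's inequality, and then \eqref{first} with $\s'=s$ on dyadic balls,
\begin{align*}
\Big|\int\chi u(t)\,dx-1\Big|&\le C(tr^N)^{s/P}\int\|\delta_zu\|_{q_*}^{p-1}\min\Big\{1,\frac{|z|}r\Big\}\frac{dz}{|z|^{N+sp}}\\
&\le C(tr^N)^{s/P}r^{-s}.
\end{align*}
Thus $\int_{B_{2r}}|u(t)|\ge\frac9{10}$ for $t\le cr^{P-N}$, while $\int_{\ren}|u(t)|\le1$. For these $t$ and $4r<|h|<8r$ we get $\int_{B_{2r}}|\delta_h^2u(t)|\ge\frac12$. By H\"older's inequality, $\|\delta_h^2u\|_q^q\ge c|h|^{P-Nq}$. The integral in question is therefore at least $c\log(r_0/\rho)$, and $\rho$ is arbitrarily small.
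\end{proof}

\begin{remark}
Theorems \ref{main} and \ref{sharp} identify the critical order for every $q\ge1$, and for every $q>0$ among orders below one. We do not decide whether the integral in \eqref{div} is finite at $\s=\s_q$ when $q<q_1$. Nor do we study orders $\s\ge1$ when $q<1$.
\end{remark}

\section{Further results.}

\subsection{Measure data}

\begin{Theorem}
Let $p>\frac{2N}{N+s}$. Let $f$ and $u_0$ be finite signed measures on $\O_T$ and $\O$, and let $M$ be the sum of their total variations. Then \eqref{P} has a weak solution satisfying (i)--(iv) of Theorem \ref{main}.
\end{Theorem}
\begin{proof}
Take smooth data of total norm at most $M$ converging weakly-$*$ to $(f,u_0)$, with $\iint f_n\phi\to\int\phi\,df$ for all $\phi\in C_c^\infty(\O\times[0,T))$. Let $u_n$ be the strong solutions. Since $\s_1>0$, the sequence is bounded in $L^1(0,T;W^{\s,1}(\ren))$ for some $\s>0$. By the equation and (iv) with $q=p-1$, $\s=s$, the derivatives $\partial_tu_n$ are bounded in $L^1(0,T;H^{-k}(\O))$ for $k>1+N/2$. The Aubin--Lions--Simon lemma \cite[Corollary 4]{Si} gives a subsequence converging in $L^1(\O_T)$, a.e., and in $L^1(\O)$ for a.e. $t$. By Fatou's lemma the limit satisfies (i), \eqref{o} and \eqref{d}. The rest of the proof of Theorem \ref{main} applies unchanged.
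\end{proof}

\subsection{The stationary problem}
The constants in (i)--(iii) do not depend on $T$, so these estimates contain elliptic ones. For $p>2$ and $sp>p-1$, the next result raises the conclusion $v\in W^{1,p-1}_{\rm loc}(\O)$ of \cite{LZ} to $v\in B^{sp/(p-1)}_{p-1,\infty}(\ren)$.

\begin{Theorem}
Let $v_n\in W^{s,p}_0(\O)$ solve $(-\Delta)^s_pv_n=f_n$, where $f_n\in L^\infty(\O)$ and $\|f_n\|_{L^1(\O)}\le M_0$. Suppose that $v_n\to v$ a.e. If $p\ge2$, then
$$
\int_{\ren}|\delta_h^2v|^{p-1}dx\le CM_0|h|^{sp}.
$$
If $p>1$ and $sp>p-1$, then $Dv=\lim_{r\to0}D_rv$ exists in measure, and
$$
\int_{\ren}\big|\delta_h(|Dv|^{p-2}Dv)\big|\,dx\le CM_0|h|^{sp-p+1}.
$$
\end{Theorem}
\begin{proof}
Each $v_n$ is bounded, by Stampacchia's truncation argument. It is therefore a time-independent strong solution of \eqref{P}, with $M\le TM_0+\|v_n\|_{L^1}$. The estimates (i), \eqref{d} and, for $p\ge2$, (ii) with $q=p-1$ are linear in $M$. Divide them by $T$ and let $T\to\infty$. Then let $n\to\infty$ using Fatou's lemma, and conclude as in the proof of (iii).
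\end{proof}

\end{document}
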